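\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=30mm]{geometry}

\newcommand{\hq}{/\!\!/}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ol}{\overline}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Algebraicity of analytic Hilbert quotients]{Algebraicity of analytic Hilbert quotients\\ without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a complex reductive group $G$ act on an algebraic variety $X$, not necessarily normal. We show that every analytic Hilbert quotient of an analytically Zariski-open subset of $X$ is the restriction of one of finitely many good quotients. This answers a question of Greb. The same conclusion holds for all momentum map quotients of $X$, and for all compact quotients of Euclidean open subsets. It fails for general Euclidean open subsets, and we determine exactly when it holds. The proofs rest on the construction of a single non-separated algebraic space that contains every analytic Hilbert quotient of an open subset of $X$ as an open subspace.
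\end{abstract}

\maketitle

\section{Introduction}

An algebraic action of a complex reductive group $G$ on a variety $X$ gives rise to two theories of quotients. Geometric Invariant Theory looks for Zariski-open subsets with a good quotient \cite{BB02}. Complex analysis looks for Euclidean open subsets with an analytic Hilbert quotient, also called a semistable quotient \cite{Snow,Hei91,HMP}; K\"ahlerian reduction is the main source of these \cite{HL}. Good quotients are analytic Hilbert quotients. This paper determines to what extent the converse is true.

The strongest earlier result known to us is due to Greb \cite[Thm.~1.1]{Gre15}. Suppose that $X$ is normal and $G$-irreducible, that $U\subset X$ is the complement of an invariant analytic subset, and that $U$ has a compact analytic Hilbert quotient. Then $U$ is Zariski-open, and the quotient is a good quotient onto a complete algebraic space. Without compactness this is false, since one may delete a transcendental analytic set from a good quotient. Greb raised the question whether algebraicity persists for sets that are maximal with respect to saturated inclusion \cite[end of Sect.~3.7]{Gre15}.

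Our main result answers this question. It also shows that normality is never needed, and that either of the other two hypotheses, analyticity of the complement and compactness of the quotient, is enough on its own. Throughout, $X$ is a $G$-variety, or more generally an algebraic space with a $G$-action, and all quotients are separated; see Section~\ref{sect:prelim} for the conventions.

\begin{thm}\label{main}
There exist finitely many invariant Zariski-open subsets $W_1,\dots,W_r$ of $X$ with good quotients $\pi_j\colon W_j\to Q_j$ that have the following property. Let $U\subset X$ be an invariant Euclidean open subset with analytic Hilbert quotient $\pi\colon U\to Q$, and assume one of the following conditions.
\begin{enumerate}
\item[(a)] The set $X\setminus U$ is analytic.
\item[(b)] The space $Q$ is compact.
\item[(c)] The space $X$ is separated, and $U=X(\mu)$ is the semistable set of a momentum map for a K\"ahler structure invariant under a maximal compact subgroup of $G$.
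\end{enumerate}
Then, for some $j$, the space $Q$ is an open subspace of $Q_j^{an}$, we have $U=\pi_j^{-1}(Q)$, and $\pi=\pi_j|_U$. In case \textup{(a)}, the set $Q_j\setminus Q$ is analytic. In case \textup{(b)}, the set $U$ is Zariski-open, $Q$ is a complete algebraic space, and $\pi$ is a good quotient.
\end{thm}

\begin{cor}\label{cor:max}
An invariant Zariski-open subset of $X$ has a good quotient if and only if it has an analytic Hilbert quotient. With respect to saturated inclusion, the maximal analytically Zariski-open subsets with an analytic Hilbert quotient are precisely the maximal Zariski-open subsets with a good quotient. There are finitely many of them.
\end{cor}

One would like to have Theorem~\ref{main} for every $U$. This is impossible: a linear $\C^*$-action on $\C^3$ has uncountably many maximal Euclidean open subsets with an analytic Hilbert quotient (Example~\ref{ex:max}). Nevertheless, all such sets can be classified by algebraic data.

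Call an invariant Euclidean open subset $U\subset X$ a \emph{quotient set} if it has an analytic Hilbert quotient, and let $\Omega_U$ be the set of orbits in $U$ that are closed in $U$. Put
\[
\M:=\bigcup_U\Omega_U ,
\]
where $U$ runs through all quotient sets. Let $\B\subset\M\times\M$ be the set of pairs of distinct orbits that do not have disjoint invariant Euclidean open neighbourhoods in $X$.

\begin{thm}\label{univ}
With this notation, the following statements hold.
\begin{enumerate}
\item[(\ref{univ}.1)] The set $\M$ is the set of points of an algebraic space of finite type, in general not separated, such that $\{(x,O)\in X\times\M\mid x\in O\}$ is constructible and $\B$ is Zariski-closed.
\item[(\ref{univ}.2)] The map $U\mapsto\Omega_U$ is a bijection from the quotient sets onto the Euclidean open sets $\Omega\subset\M$ with $(\Omega\times\Omega)\cap\B=\emptyset$. Moreover, $U\hq G=\Omega_U$ as complex spaces.
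\item[(\ref{univ}.3)] A quotient set $U$ is Zariski-open if and only if $\Omega_U$ is. In this case $U\to\Omega_U$ is a good quotient.
\item[(\ref{univ}.4)] A quotient set $U$ is saturated in a Zariski-open set with a good quotient if and only if
\begin{equation}\tag{$*$}\label{star}
\begin{gathered}
\text{for each irreducible component $B$ of $\B$,}\\
\text{at least one of the sets $\pr_1(B)$, $\pr_2(B)$ is disjoint from $\Omega_U$.}
\end{gathered}
\end{equation}
The Zariski-open set can then be chosen from a finite list that depends only on the $G$-space $X$.
\end{enumerate}
\end{thm}

In particular, with no hypothesis on $U$, the quotient $U\hq G$ is an open subspace of an algebraic space that is independent of $U$.

Several special cases were known. Bia{\l}ynicki-Birula and Sommese treated Euclidean open subsets with compact geometric quotient for $\C^*$-actions on compact normal spaces \cite{BBS}. Case (c) was proved by Heinzner and Migliorini for projective manifolds \cite{HM}, and by Greb for compact $\mu^{-1}(0)$ under an assumption on the singularities \cite{Gre10a,Gre10b}. These authors also obtain projectivity of the quotient, which we do not address. In the algebraic category, the finiteness of the number of maximal sets is a theorem of Bia{\l}ynicki-Birula \cite{BB98}. We obtain a new proof of it along the way. Zhang has recently proved finiteness of the open substacks with proper moduli space in a general stack of finite type \cite{Zha}, by an open-and-closed argument similar to our Lemma~\ref{lem:compact}.

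Our method differs from that of \cite{Gre15}, where compactness enters through meromorphic functions and GAGA. The main algebraic input is the slice theorem of Alper, Hall and Rydh \cite{AHR}. Gluing quotients of \'etale slices is a known technique in moduli theory \cite{AFS,AHH}. Here the gluing is first done analytically, and it turns out to be algebraic because all sets involved are constructible. For case (c) we use in addition Loeb's minimum principle, following an idea of Heinzner and Huckleberry \cite{HH96}.

Theorem~\ref{univ} is proved in Section~\ref{sect:univ}. In Section~\ref{sect:main} we verify \eqref{star} in the three cases of Theorem~\ref{main} and give the counterexamples. Section~\ref{sect:QG} contains an application to Nemirovski's class $\mathscr Q_G$.

\section{Preliminaries}\label{sect:prelim}

An \emph{algebraic space} is reduced and of finite type over $\C$, and its diagonal is an immersion \cite{Knu}. This includes all reduced schemes of finite type. We identify an algebraic space with its set of complex points and with the associated reduced complex space, which is Hausdorff exactly when the algebraic space is separated. Topological terms refer to the Euclidean topology unless they carry the prefix ``Zariski''. Analytic subsets are closed.

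We fix a complex reductive group $G$, possibly disconnected, a maximal compact subgroup $K$ with Lie algebra $\mathfrak k$, and an algebraic space $X$ with an algebraic $G$-action. Recall that $G=K\exp(i\mathfrak k)$.

\subsection{Constructible sets}
We use the following standard facts; see \cite[Exp.~XII]{SGA1} for the comparison statements.

\begin{enumerate}
\item[(C1)] Images and preimages of constructible sets under morphisms are constructible. The closure of a constructible set equals its Zariski closure. Hence a constructible set that is open, closed or locally closed has the same property in the Zariski topology. A constructible set with non-empty interior contains a non-empty Zariski-open set.
\item[(C2)] Irreducible algebraic spaces are connected. A morphism is \'etale if and only if it is locally biholomorphic, and so a biholomorphic morphism is an isomorphism. It follows that a holomorphic map with constructible graph is a morphism: the graph is Zariski-locally closed by (C1), and its projection to the source is an isomorphism.
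\item[(C3)] The set $\{(x,y)\in X\times X\mid y\in\ol{Gx}\}$ is constructible. Indeed, for a constructible family of sets, closure commutes with passage to the fibres over a dense Zariski-open subset of the base \cite[9.5.3]{EGA}, and one applies Noetherian induction. In particular, the union of the closed orbits is constructible.
\end{enumerate}

\subsection{Good quotients, analytic Hilbert quotients and momentum maps}\label{sub:quot}
A \emph{good quotient} of an algebraic $G$-space $W$ is an invariant affine morphism $\pi\colon W\to Q$ to a separated algebraic space with $\mathscr O_Q=(\pi_*\mathscr O_W)^G$. An \emph{analytic Hilbert quotient} of a holomorphic $G$-space $U$ is an invariant, surjective, locally Stein holomorphic map $\pi\colon U\to Q=U\hq G$ to a Hausdorff complex space with $\mathscr O_Q=(\pi_*\mathscr O_U)^G$. It is unique if it exists, and its existence forces $U$ to be Hausdorff. Good quotients are analytic Hilbert quotients; see \cite{Luna76} and \cite[Sect.~2.1]{Gre15}.

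Let $Y$ be a Hausdorff holomorphic $G$-space with a $K$-invariant K\"ahler structure and an equivariant momentum map $\mu\colon Y\to\mathfrak k^*$. The map $\mu$ is continuous, and it is a momentum map in the usual sense on every $G$-invariant complex submanifold. Its semistable set is $Y(\mu):=\{y\mid\ol{Gy}\cap\mu^{-1}(0)\neq\emptyset\}$.

\begin{thm}[\cite{HL,HH99}]\label{thm:HL}
The set $Y(\mu)$ is open and has an analytic Hilbert quotient $\pi\colon Y(\mu)\to Q$. Its closed orbits are those that meet $\mu^{-1}(0)$, and $\pi$ induces a homeomorphism $\mu^{-1}(0)/K\to Q$. In particular, $\pi|_{\mu^{-1}(0)}$ is proper.
\end{thm}

Every analytic Hilbert quotient $\pi\colon U\to Q$ has the following properties \cite{Snow,Hei91,HMP}.
\begin{enumerate}
\item[(H1)] Each fibre contains exactly one closed orbit. This orbit has reductive stabilisers and lies in the closure of every orbit of the fibre.
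\item[(H2)] Images of invariant closed sets are closed, and images of invariant analytic sets are analytic.
\end{enumerate}
For the first part of (H2), one may assume that $U$ is Stein. Then $U=U(\mu)$ for the momentum map of a $K$-invariant strictly plurisubharmonic exhaustion. An invariant closed set $A$ satisfies $\pi(A)=\pi(A\cap\mu^{-1}(0))$, and Theorem~\ref{thm:HL} applies.

An invariant open set $V\subset U$ is \emph{saturated} in $U$ if it contains the closure in $U$ of each of its orbits. By (H1) and (H2), the saturated open sets are the preimages of the open subsets of $Q$, and for such a set $V\hq G=\pi(V)$. Every invariant open neighbourhood $V$ of a closed orbit contains a saturated one, namely $\pi^{-1}(Q\setminus\pi(U\setminus V))$.

\subsection{\'Etale slices}
A \emph{chart} is an \'etale $G$-morphism $\varphi\colon T\to X$ from an affine $G$-variety $T$. We always write $p\colon T\to S:=T\hq G$ for its affine quotient. The chart is \emph{adapted to} $x\in X$ if there is a point $t\in\varphi^{-1}(x)$ with closed orbit and with $G_t=G_x$.

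\begin{thm}[Alper--Hall--Rydh {\cite[Thm.~1.1 and Sect.~4.2]{AHR}}]\label{thm:AHR}
Let $x\in X$ have reductive stabiliser $H$. There are an affine $H$-variety $N$, a fixed point $w\in N$, and an $H$-morphism $N\to X$ sending $w$ to $x$, such that $G\times_HN\to X$ is \'etale. In particular, there is a chart adapted to $x$.
\end{thm}

The next statement is a form of the holomorphic version of Luna's fundamental lemma; compare \cite{Snow,Hei91}. We include a proof, based on Heinzner's idea of orbit convexity, to make clear that normality plays no role.

\begin{lemma}\label{lem:fund}
Let $\varphi\colon T\to X$ be a chart and $U$ a quotient set. Let $Gt$ be a closed orbit of $T$ that $\varphi$ maps bijectively onto some $O\in\Omega_U$. Then $\varphi$ is injective on $p^{-1}(A)$ for some open neighbourhood $A$ of $p(t)$.
\end{lemma}

\begin{proof}
We may assume that $U$ is Stein. Choose a continuous $K$-invariant plurisubharmonic exhaustion $\rho$ of $U$ and a number $r>\rho(\varphi(t))$, and put $C:=\{\rho\le r\}$. Since $O$ is analytic in $U$, there are finitely many $f_j\in\mathscr O(U)$ that vanish on $O$ and have no other common zero in $C$. The function $h(x):=\int_K\sum_j|f_j(kx)|^2\,dk$ is continuous, $K$-invariant and plurisubharmonic, and its zero set in $C$ is $O\cap C$.

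The local homeomorphism $\varphi$ is injective on the compact set $Gt\cap\varphi^{-1}(C)$. It is therefore injective on a $K$-invariant open neighbourhood $N_0\subset\varphi^{-1}(U)$ of this set. As $h$ has a positive lower bound on $C\setminus\varphi(N_0)$, the set $N':=\{\rho+ch<r\}$ lies in $\varphi(N_0)$ for large $c$. Put $N:=N_0\cap\varphi^{-1}(N')$. This is a $K$-invariant open neighbourhood of $t$ that is mapped homeomorphically onto $N'$.

We claim that $\varphi$ is injective on $G\cdot N$. Let $a,b\in G\cdot N$ have the same image $y$. After translating both points we may assume that $a\in N$. Choose $\xi\in\mathfrak k$ with $\exp(i\xi)b\in N$. The subharmonic function $w\mapsto(\rho+ch)(\exp(w\xi)y)$ on $\C$ depends only on $\operatorname{Im}w$, so it is convex in this variable. Hence the path $\gamma(s):=\exp(is\xi)y$, $0\le s\le1$, whose endpoints lie in $N'$, stays in $N'$. The two lifts $(\varphi|_N)^{-1}(\gamma(s))$ and $\exp(is\xi)b$ of $\gamma$ agree at $s=1$. They therefore agree at $s=0$, which gives $a=b$.

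Finally, $G\cdot N$ contains a saturated open neighbourhood of $Gt$.
\end{proof}

\section{Proof of the classification theorem}\label{sect:univ}

\subsection{The complex structure on $\M$}\label{sub:cx}
By (H1), we may identify $\Omega_U$ with $U\hq G$ for each quotient set $U$. These identifications are compatible.

\begin{lemma}\label{lem:compat}
If $O\in\Omega_U\cap\Omega_{U'}$, then $O$ has an invariant open neighbourhood that is saturated both in $U$ and in $U'$.
\end{lemma}

\begin{proof}
Choose a neighbourhood $V_1\subset U\cap U'$ of $O$ that is saturated in $U$, and then a neighbourhood $V\subset V_1$ of $O$ that is saturated in $U'$. For $x\in V$ we have $\ol{Gx}\cap U\subset V_1\subset U'$. Hence $\ol{Gx}\cap U\subset\ol{Gx}\cap U'\subset V$.
\end{proof}

For $V$ as in the lemma, $\Omega_V=V\hq G$ is an open subspace of both $U\hq G$ and $U'\hq G$. The spaces $\Omega_U$ thus glue to a complex structure on $\M$, which need not be Hausdorff.

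For $\Omega\subset\M$ we put
\[
X(\Omega):=\{x\in X\mid O\subset\ol{Gx}\text{ for some }O\in\Omega\}.
\]
An invariant open set contains every orbit whose closure it meets. Consequently, for a quotient set $U$ with quotient map $\pi_U$,
\begin{equation}\label{eq:XOmega}
X(\Omega)=\pi_U^{-1}(\Omega)\qquad\text{for all }\Omega\subset\Omega_U .
\end{equation}
In particular, $X(\Omega)$ is open whenever $\Omega$ is open in $\M$.

\subsection{A single chart suffices}

\begin{prop}\label{prop:atlas}
There is a chart that is adapted to every point of $X$ with reductive stabiliser.
\end{prop}

\begin{proof}
By (C1) and (C3), the points to which a given chart is adapted form an invariant constructible set. A finite disjoint union of charts is a chart. By Noetherian induction it therefore suffices to prove the following: every non-empty invariant Zariski-closed set $Z$ has a non-empty Zariski-open subset $Z'$ such that one chart is adapted to all points of $Z'$ with reductive stabiliser. The induction then continues with $Z\setminus G\cdot Z'$.

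Let $Z_{\max}\subset Z$ be the Zariski-open set on which the orbit dimension is maximal. A morphism of complex varieties is a topologically locally trivial fibration over a dense Zariski-open subset of its target \cite[Cor.~5.1]{Ver}. We may thus choose a non-empty affine Zariski-open set $Z_0\subset Z_{\max}$ over which the family of stabilisers $\{(g,z)\mid gz=z\}$ is topologically locally trivial. If no point of $Z_0$ has reductive stabiliser, we take $Z'=Z_0$. Otherwise, let $x\in Z_0$ be such a point. Let $\varphi\colon T\to X$ be a chart adapted to $x$, with corresponding point $t$.

The closed orbit $Gt$ is disjoint from the invariant Zariski-closed set $F:=\varphi^{-1}(Z\setminus Z_{\max})$, so $p(t)\notin p(F)$. Choose a connected open neighbourhood $D$ of $t$ in $\varphi^{-1}(Z)$ that is disjoint from $p^{-1}(p(F))$. We take $D$ so small that $\varphi$ maps it homeomorphically onto an open subset of $Z_0$ over which the family of stabilisers is trivial.

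For $t'\in D$, the closure of $Gt'$ lies in $\varphi^{-1}(Z_{\max})$. All orbits in this set have the same dimension, so $Gt'$ is closed. Next consider
\[
J:=\{(g,t')\in G\times D\mid g\varphi(t')=\varphi(t')\},
\]
which is homeomorphic to $G_x\times D$ over $D$. The subset of $J$ defined by $gt'=t'$ is closed, and it is open because $\varphi$ is locally injective. It contains the fibre over $t$, and hence it is all of $J$. Thus $G_{t'}=G_{\varphi(t')}$ for all $t'\in D$.

The chart is therefore adapted to all points of the open subset $\varphi(D)$ of $Z$. By (C1), it is adapted to all points of a non-empty Zariski-open subset of $Z$.
\end{proof}

\subsection{Proof of (\ref{univ}.1): $\M$ is algebraic}\label{sub:alg}
Fix a chart $\varphi\colon T\to X$ as in Proposition~\ref{prop:atlas}. Let $S^\circ\subset S$ be the set of points that have an open neighbourhood $A$ such that $\varphi$ is injective on $p^{-1}(A)$. A point $s$ lies outside $S^\circ$ if and only if $(s,s)$ lies in the closure of the constructible set
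\[
\{(p(t),p(t'))\mid t\neq t',\ \varphi(t)=\varphi(t')\}.
\]
Hence $S^\circ$ is Zariski-open.

For $A$ as above, $\varphi$ maps $p^{-1}(A)$ biholomorphically onto a quotient set with quotient $A$. We therefore obtain a locally biholomorphic map
\[
\psi\colon S^\circ\to\M,\qquad s\mapsto\varphi\bigl(\text{the closed orbit in }p^{-1}(s)\bigr).
\]
It is surjective. Indeed, the points of any $O\in\M$ have reductive stabiliser by (H1), so $O$ is the bijective image of a closed orbit $Gt$. Lemma~\ref{lem:fund} gives $p(t)\in S^\circ$.

Let $P$ be the union of the closed orbits in $p^{-1}(S^\circ)$, a constructible set by (C3). The equivalence relation
\[
E:=\{(s,s')\mid\psi(s)=\psi(s')\}=\{(p(t),p(t'))\mid t,t'\in P,\ \varphi(t)=\varphi(t')\}
\]
on $S^\circ$ is constructible. Since $\psi$ is locally biholomorphic, $E$ coincides near each of its points with the graph of a biholomorphic map between open subsets of $S^\circ$. By (C1) and (C2), it is Zariski-locally closed, and with its reduced structure it is \'etale over both factors. The scheme $E\times_{S^\circ}E$ is then reduced as well, so the axioms of an equivalence relation may be checked on points.

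Thus $E$ is an \'etale equivalence relation, and $S^\circ/E$ is an algebraic space whose diagonal is an immersion. Its associated complex space is $\M$, and $\psi$ becomes an \'etale morphism. The incidence set $\{(x,O)\mid x\in O\}$ is the image of $P$ under $(\varphi,\psi\circ p)$, and so it is constructible.

It remains to consider $\B$. Let $\Gamma\subset X\times X$ be the closure of $\{(x,gx)\mid x\in X,\ g\in G\}$. It is Zariski-closed, symmetric and $G\times G$-invariant. Two orbits $O,O'$ have disjoint invariant open neighbourhoods if and only if $O\times O'$ is disjoint from $\Gamma$. Hence
\begin{equation}\label{eq:B}
\B=\{(O,O')\in\M\times\M\mid O\ne O',\ O\times O'\subset\Gamma\},
\end{equation}
and this set is constructible.

For every quotient set $U$ we have
\begin{equation}\label{eq:adm}
(\Omega_U\times\Omega_U)\cap\B=\emptyset ,
\end{equation}
because $U\hq G$ is Hausdorff. So the closure of $\B$ misses the diagonal. If $O,O'\in\M$ have disjoint invariant open neighbourhoods, these may be shrunk to quotient sets $V,V'$ with $O\in\Omega_V$ and $O'\in\Omega_{V'}$. Then $\Omega_V\times\Omega_{V'}$ is a neighbourhood of $(O,O')$ that misses $\B$. Hence $\B$ is closed, and it is Zariski-closed by (C1).\qed

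\subsection{Proof of (\ref{univ}.2): the quotient sets}
Call an open set $\Omega\subset\M$ \emph{admissible} if $(\Omega\times\Omega)\cap\B=\emptyset$. For a quotient set $U$, the set $\Omega_U$ is admissible by \eqref{eq:adm}, and $U=X(\Omega_U)$ by \eqref{eq:XOmega}.

Conversely, let $\Omega$ be admissible. The last paragraph of Section~\ref{sub:alg} provides disjoint neighbourhoods $\Omega_V,\Omega_{V'}$ of any two distinct points of $\Omega$, so $\Omega$ is Hausdorff. Moreover, no orbit closure in $X$ contains two distinct members of $\Omega$. We can therefore define $\pi\colon X(\Omega)\to\Omega$ by letting $\pi(x)$ be the unique member of $\Omega$ contained in $\ol{Gx}$.

By \eqref{eq:XOmega}, over each open set $\Omega\cap\Omega_U$ the map $\pi$ is the restriction of $\pi_U$. Hence $\pi$ is an analytic Hilbert quotient, and the closed orbit over $O\in\Omega$ is $O$ itself. Thus $X(\Omega)$ is a quotient set with $\Omega_{X(\Omega)}=\Omega$.\qed

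\medskip
For later use we note a consequence of \eqref{eq:XOmega}. For quotient sets $U$ and $U'$,
\begin{equation}\label{eq:sat}
U\text{ is a saturated subset of }U'\iff\Omega_U\subset\Omega_{U'} .
\end{equation}

\subsection{Proof of (\ref{univ}.3): good quotients}
For any quotient set $U$ we have
\begin{equation}\label{eq:OmegaU}
\Omega_U=\{O\in\M\mid O\cap U\neq\emptyset\}\setminus\{O\in\M\mid(\ol O\setminus O)\cap U\ne\emptyset\}.
\end{equation}
If $U$ is Zariski-open, this set is constructible by (C3) and (\ref{univ}.1). Being open, it is Zariski-open.

Conversely, suppose that $\Omega:=\Omega_U$ is Zariski-open. As $\Omega$ is Hausdorff, it is a separated algebraic space. The graph of $\pi\colon U\to\Omega$ is the constructible set $\{(x,O)\in X\times\Omega\mid O\subset\ol{Gx}\}$. Hence $U$ is Zariski-open by (C1), and $\pi$ is a morphism by (C2).

Put $A:=\psi^{-1}(\Omega)$. Let $A'\subset A$ be an open set such that $\varphi$ is injective on $p^{-1}(A')$. By \eqref{eq:XOmega}, $\varphi$ maps $p^{-1}(A')$ biholomorphically onto $X(\psi(A'))=\pi^{-1}(\psi(A'))$, and $\pi\circ\varphi=\psi\circ p$ on this set. Such sets $A'$ cover $A$. It follows that the morphism
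\[
(p,\varphi)\colon p^{-1}(A)\longrightarrow A\times_\Omega U
\]
is biholomorphic, and hence an isomorphism. So the base change of $\pi$ along the \'etale surjection $A\to\Omega$ is the good quotient $p^{-1}(A)\to A$. Affineness and the condition on invariant functions are both \'etale local on the target. Therefore $\pi$ is a good quotient.\qed

\subsection{Proof of (\ref{univ}.4): the criterion}\label{sub:crit}
Let $B_1,\dots,B_n$ be the irreducible components of $\B$. For $e=(e_1,\dots,e_n)\in\{1,2\}^n$ put
\[
\Omega_e:=\M\setminus\bigcup_{i=1}^n\ol{\pr_{e_i}(B_i)},\qquad W_e:=X(\Omega_e).
\]
Each $\Omega_e$ is Zariski-open and admissible. By (\ref{univ}.2) and (\ref{univ}.3), $W_e$ is Zariski-open, with good quotient $W_e\to\Omega_e$.

Suppose that $U$ satisfies \eqref{star}, and choose each $e_i$ such that $\pr_{e_i}(B_i)$ misses $\Omega_U$. Since $\Omega_U$ is open, it misses the closures of these sets too. Thus $\Omega_U\subset\Omega_e$, and $U$ is saturated in $W_e$ by \eqref{eq:sat}.

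Conversely, let $U$ be saturated in a Zariski-open set $W$ with a good quotient. Then $\Omega_W$ is Zariski-open and admissible. The sets $B_i\cap\pr_1^{-1}(\Omega_W)$ and $B_i\cap\pr_2^{-1}(\Omega_W)$ are disjoint Zariski-open subsets of the irreducible space $B_i$, so one of them is empty. As $\Omega_U\subset\Omega_W$, condition \eqref{star} holds. This completes the proof of Theorem~\ref{univ}.\qed

\section{Proof of the main result}\label{sect:main}

We take the sets $W_e$ of Section~\ref{sub:crit} as the list $W_1,\dots,W_r$. The main task is to verify \eqref{star} in each of the three cases. For an irreducible component $B$ of $\B$ and $j=1,2$ we write
\[
B^{(j)}:=\{(O_1,O_2)\in B\mid O_j\in\Omega_U\}.
\]
These are disjoint open subsets of $B$, and \eqref{star} says that one of them is empty.

\subsection{Case (a): analytic complement}

\begin{prop}\label{prop:a}
A quotient set $U$ with analytic complement satisfies \eqref{star}.
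\end{prop}

\begin{proof}
We first show that, for a constructible set $C\subset B\times X$, the set $P(C):=\pr_B(C\cap(B\times U))$ either contains a dense open subset of $B$ or lies in a proper Zariski-closed subset.

By generic smoothness and Noetherian induction, $C$ is a finite union of smooth irreducible Zariski-locally closed affine pieces, each of which is either smooth over $B$ or not dominant. If no dominant piece meets $B\times U$, the second alternative holds. If a dominant piece $C'$ meets $B\times U$, then it does so in the complement of a proper analytic subset of the connected manifold $C'$. This complement is open and dense in $C'$, so its image is open and dense in $B$.

Now fix $j$, and apply this to
\[
C_1:=\{((O_1,O_2),x)\mid x\in O_j\},\qquad C_2:=\{((O_1,O_2),x)\mid x\in\ol{O_j}\setminus O_j\}.
\]
By \eqref{eq:OmegaU}, we have $B^{(j)}=P(C_1)\setminus P(C_2)$. If this open set is non-empty, then $P(C_1)$ must satisfy the first alternative and $P(C_2)$ the second. Hence $B^{(j)}$ is either empty or dense in $B$. Two dense open sets cannot be disjoint, so one of $B^{(1)}$, $B^{(2)}$ is empty.
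\end{proof}

\subsection{Case (b): compact quotient}
Here everything follows from a property of non-separated algebraic spaces.

\begin{lemma}\label{lem:compact}
A compact open subset $\Omega$ of an algebraic space $Y$ is Zariski-open.
\end{lemma}

\begin{proof}
By (C1), it suffices to show that $\Omega$ is constructible. By Noetherian induction, it is enough to prove that every irreducible Zariski-closed set $Z$ meeting $\Omega$ has a non-empty Zariski-open subset contained in $\Omega$.

Let $\Delta\subset Z\times Z$ be the diagonal. The set $\ol\Delta\setminus\Delta$ has smaller dimension than $Z$. Hence $Z^\circ:=Z\setminus\ol{\pr_1(\ol\Delta\setminus\Delta)}$ is Zariski-open, dense and connected. A point of $Z^\circ$ and any other point of $Z$ have disjoint neighbourhoods in $Z$. Since $\Omega\cap Z$ is compact, each point of $Z^\circ\setminus\Omega$ has a neighbourhood in $Z$ that misses $\Omega$. So $\Omega\cap Z^\circ$ is non-empty, open and closed in $Z^\circ$, and thus $Z^\circ\subset\Omega$.
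\end{proof}

\subsection{Case (c): momentum map quotients}
Let $X$ be separated, and let $\mu$ be a momentum map for a $K$-invariant K\"ahler structure on $X$. Put $U=X(\mu)$, with quotient $\pi\colon U\to Q$. We fix a $K$-invariant inner product on $\mathfrak k$ and set
\[
m(x):=\inf_{g\in G}|\mu(gx)|.
\]
This number depends only on the orbit $O$ of $x$, and we also denote it by $m(O)$.

\begin{prop}\label{prop:c}
The quotient set $X(\mu)$ satisfies \eqref{star}.
\end{prop}

The proof uses the Kempf--Ness function
\[
\Phi\bigl(x,k\exp(i\xi)\bigr):=\int_0^1\langle\mu(\exp(is\xi)x),\xi\rangle\,ds\qquad(x\in X,\ k\in K,\ \xi\in\mathfrak k).
\]
We normalise $d^c$ and the signs so that a $K$-invariant function $\rho$ gives the momentum map $\frac{d}{ds}\big|_{0}\rho(\exp(is\xi)x)$ for the form $dd^c\rho$. The following facts are standard and need no compactness \cite[Sect.~3]{Mun}. One has
\begin{equation}\label{eq:KN}
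\tfrac{d}{ds}\big|_{0}\,\Phi(x,\exp(is\xi)g)=\langle\mu(gx),\xi\rangle .
\end{equation}
The function $\Phi(x,\cdot)$ descends to a smooth geodesically convex function $\Phi_x$ on $K\backslash G$, which is a complete simply connected manifold of non-positive curvature. Its gradient at $Kg$ has length $|\mu(gx)|$.

The first lemma is a familiar property of convex gradient flows; compare \cite{GRS}.

\begin{lemma}\label{lem:flow}
If $\Phi_x$ is bounded below, then $m(x)=0$. For all $x\in X$ and $\varepsilon>0$, the set $\{Kg\mid|\mu(gx)|<\varepsilon\}$ is connected or empty.
\end{lemma}

\begin{proof}
Write $f=\Phi_x$. By convexity, $|\nabla f|$ does not increase along a trajectory $h(t)$ of $-\nabla f$, so trajectories exist for all $t\geq0$. The distance between two trajectories does not increase either. If $L:=\lim_{t\to\infty}|\nabla f(h(t))|$, then $f(h(t))/t\to-L^2$. For two trajectories $h_0,h_1$, convexity gives
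\[
|f(h_0(t))-f(h_1(t))|\le d(h_0(t),h_1(t))\,\max_{i=0,1}|\nabla f(h_i(t))|,
\]
and the right-hand side is bounded. Hence $L$ is independent of the trajectory, and so $L=\inf|\nabla f|=m(x)$. If $f$ is bounded below, then $L=0$.

If $\{|\nabla f|<\varepsilon\}$ is non-empty, then $\varepsilon>L$, so every trajectory enters this open set and stays there. Join two of its points by a path in $K\backslash G$. By compactness, the flow moves the whole path into the set in finite time, while the endpoints never leave it. The set is therefore connected.
\end{proof}

\begin{lemma}\label{lem:sep}
Let $O\in\Omega_U$, and let $O'$ be an orbit with $m(O')=0$ and $O\times O'\subset\Gamma$. Then $O\subset\ol{O'}$.
\end{lemma}

\begin{proof}
Put $q:=\pi(O)$. Let $N$ be a compact $K$-invariant neighbourhood in $U$ of the compact set $\mu^{-1}(0)\cap\pi^{-1}(q)$. Since $\partial N$ is compact and $\pi|_{\mu^{-1}(0)}$ is proper, there are $\varepsilon>0$ and an open neighbourhood $D$ of $q$ such that
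\[
|\mu|\ge\varepsilon\ \text{ on }\ \partial N\cap\pi^{-1}(D),\qquad\mu^{-1}(0)\cap\pi^{-1}(D)\subset\operatorname{int}N .
\]
Let $z\in\pi^{-1}(D)$. The closure of $Gz$ meets $\mu^{-1}(0)\cap\operatorname{int}N$. So the connected set $\{Kg\mid|\mu(gz)|<\varepsilon\}$ contains a point with $gz\in\operatorname{int}N$, and it contains none with $gz\in\partial N$. It follows that
\begin{equation}\label{eq:proper}
\{|\mu|<\varepsilon\}\cap\pi^{-1}(D)\subset N .
\end{equation}

Choose $y\in O'$ with $|\mu(y)|<\varepsilon$. Since $O\times O'\subset\Gamma$, there are $y_n\to y$ and $g_n\in G$ such that $g_ny_n$ converges to a point of $O$. For large $n$ we have $y_n\in U$, and $\pi(y_n)\to q$. By \eqref{eq:proper}, $y_n\in N$ for large $n$. Hence $y\in N\subset U$ and $\pi(y)=q$. The claim follows from (H1).
\end{proof}

We also need Loeb's minimum principle \cite{Loeb}; see also \cite{Hei98}. It states that if $D$ is a ball in $\C^n$ and $\Psi$ is a smooth plurisubharmonic function on $D\times G$ with $\Psi(b,kg)=\Psi(b,g)$ for all $k\in K$, then $b\mapsto\inf_g\Psi(b,g)$ is plurisubharmonic or identically $-\infty$. Disconnectedness of $G$ is harmless here, since $G=KG^0$.

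\begin{lemma}\label{lem:dense}
Let $Z\subset X$ be an invariant locally closed complex submanifold, and let $f\colon Y\to Z$ be a holomorphic map from a connected complex manifold. If some orbit $Gf(b_0)$ meets $\mu^{-1}(0)$, then $m(f(b))=0$ for all $b$ in a dense subset of $Y$.
\end{lemma}

\begin{proof}
Let $\omega$ be the K\"ahler form of $Z$, and let $a\colon Z\times G\to Z$ be the action. Consider the closed $(1,1)$-form
\[
\eta:=a^*\omega-\pr_Z^*\omega-dd^c\Phi
\]
on $Z\times G$, where $G$ acts by left multiplication on the second factor. The form $\eta$ is $K$-invariant. By \eqref{eq:KN}, both $a^*\omega$ and $dd^c\Phi$ have the momentum map $\mu\circ a$. So the contraction of $\eta$ with the vector fields of $\mathfrak k$ vanishes. As $\eta$ has type $(1,1)$, the same holds for $i\mathfrak k$. Thus $\eta$ is pulled back from $Z$. It vanishes on $Z\times\{e\}$, and so $\eta=0$.

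Put $u(b):=\inf_g\Phi(f(b),g)$. On a coordinate ball $D\subset Y$ write $f^*\omega=dd^cv$ with $v$ smooth. Since $\eta=0$, the function $v(b)+\Phi(f(b),g)$ is plurisubharmonic on $D\times G$. By the minimum principle, $v+u$ is plurisubharmonic or identically $-\infty$ on $D$. Hence the interior of $\{u=-\infty\}$ is closed in $Y$. It does not contain $b_0$, because the convex function $\Phi_{f(b_0)}$ has a critical point. The interior is therefore empty, and Lemma~\ref{lem:flow} gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:c}]
Suppose that both $B^{(1)}$ and $B^{(2)}$ are non-empty. The constructible set $\{((O_1,O_2),x)\in B\times X\mid x\in O_2\}$ surjects onto $B$. So it contains a smooth irreducible Zariski-locally closed subvariety $Y$ that dominates $B$. After shrinking $Y$, its image in $X$ lies in one of the invariant manifolds $X_{\mathrm{reg}},\ (X_{\mathrm{sing}})_{\mathrm{reg}},\dots$.

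The image of $Y$ in $B$ is dense, so it meets $B^{(2)}$. By Theorem~\ref{thm:HL}, the hypothesis of Lemma~\ref{lem:dense} is satisfied. Consequently, the pairs $(O_1,O_2)$ with $m(O_2)=0$ are dense in $B$.

By \eqref{eq:B} and Lemma~\ref{lem:sep}, every such pair that lies in $B^{(1)}$ satisfies $O_1\subset\ol{O_2}$. The constructible set $\{(O_1,O_2)\in B\mid O_1\subset\ol{O_2}\}$ is thus dense in the non-empty open set $B^{(1)}$. It therefore contains a non-empty Zariski-open subset of $B$.

Exchanging the two indices, we find that the same is true of $\{(O_1,O_2)\in B\mid O_2\subset\ol{O_1}\}$. At a common point of the two sets we get $O_1=O_2$, since orbits are locally closed. This contradicts the definition of $\B$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{main}, and proof of Corollary~\ref{cor:max}}
In cases (a) and (c), condition \eqref{star} holds by Propositions~\ref{prop:a} and~\ref{prop:c}. In case (b), the set $\Omega_U=Q$ is Zariski-open in $\M$ by Lemma~\ref{lem:compact}. By (\ref{univ}.3), $U$ is then Zariski-open and $\pi$ is a good quotient. The separated algebraic space $Q$ is compact and hence complete, and \eqref{star} holds by (\ref{univ}.4).

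In each case, Section~\ref{sub:crit} shows that $U$ is saturated in some $W_j$. Thus $Q$ is open in $Q_j$ and $\pi=\pi_j|_U$. In case (a), the set $Q_j\setminus Q=\pi_j(W_j\setminus U)$ is analytic by (H2). This proves Theorem~\ref{main}.

The first assertion of Corollary~\ref{cor:max} follows from (\ref{univ}.3) and Section~\ref{sub:quot}. A maximal analytically Zariski-open quotient set is saturated in some $W_j$, and so it equals $W_j$. It is then also maximal among the Zariski-open sets with a good quotient. Conversely, let $W$ be maximal among the latter, and let $W$ be saturated in an analytically Zariski-open quotient set $U$. Then $W\subset U\subset W_j$ are saturated inclusions for some $j$, which forces $W=U=W_j$.\qed

\subsection{Examples}
In case (a), the set $U$ itself need not be Zariski-open \cite[Sect.~3.7]{Gre15}. The following examples show that Theorem~\ref{main} does not extend to all quotient sets.

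\begin{ex}\label{ex:max}
Let $\C^*$ act on $X=\C^3$ by $t\cdot(x,y,z)=(tx,t^{-1}y,z)$, and put
\[
U:=\{xy\ne0\}\cup\{x\neq0,\ \operatorname{Re}z>0\}\cup\{y\ne0,\ \operatorname{Re}z<0\}.
\]
The map $(xy,z)$ makes $U$ a principal $\C^*$-bundle over $\C^2\setminus(\{0\}\times i\mathbb R)$. So $U$ is a connected, dense quotient set.

We claim that $U$ is maximal among all quotient sets. Suppose that $U$ is saturated in a quotient set $U'$. The points $(1,\delta,z)$ and $(\delta,1,z)$ lie in the same orbit for $\delta\ne0$. Hence $(1,0,z)$ and $(0,1,z)$ have the same image in $U'\hq\C^*$ whenever both lie in $U'$.

If $(1,0,z)\in U'\setminus U$, then $\operatorname{Re}z\le0$. By openness, $U'$ contains a point $(1,0,z')$ with $\operatorname{Re}z'<0$. This point is not in $U$, but it has the same image as $(0,1,z')\in U$, which contradicts saturation. The points $(0,1,z)$ are treated in the same way. Finally, if $(0,0,z)\in U'$, then $U'$ contains both $(1,0,z)$ and $(0,1,z)$. At least one of these lies outside $U$, which we have just excluded. Thus $U'=U$.

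As $U$ is not Zariski-open, it is not saturated in any Zariski-open set with a good quotient. Translating in $z$ yields uncountably many maximal quotient sets.
\end{ex}

\begin{ex}\label{ex:local}
The conclusion of Theorem~\ref{main} can even fail locally on $Q$. Let $G=\C^*\rtimes\{1,\sigma\}$, with $\sigma t\sigma=t^{-1}$, act on $X=\mathbb P^1\times\C^*$ by
\[
t\cdot(u,b)=(tu,b),\qquad\sigma\cdot(u,b)=(u^{-1},-b).
\]
Let $D$ be the right half-plane. The set $U:=(\C\times D)\cup\sigma(\C\times D)$ is a quotient set with quotient $D$, and $O:=\{(0,1),(\infty,-1)\}$ is a closed orbit.

An invariant Zariski-open neighbourhood of $O$ contains $(0,b)$ and $(\infty,b)$ for all but finitely many $b$. It hence contains the complete curves $\mathbb P^1\times\{b\}$ for these $b$. Any invariant morphism to a separated space contracts these curves, so it cannot be affine. Thus $O$ has no Zariski-open neighbourhood with a good quotient. In particular, the \'etale charts used to construct $\M$ cannot be replaced by Zariski-open subsets of $X$.
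\end{ex}

\section{Spaces in class $\mathscr Q_G$}\label{sect:QG}

Nemirovski's class $\mathscr Q_G$ consists of the analytic Hilbert quotients $(\mathscr X\setminus\Sigma)\hq G$, where $\mathscr X$ is a connected Stein $G$-manifold and $\Sigma$ is an invariant analytic subset of codimension at least two \cite{Nem}. The class $\mathscr Q_G^{alg}$ is defined in the same way, with $\mathscr X$ smooth affine, $\Sigma$ algebraic, and a good quotient. Compact members of $\mathscr Q_G$ are algebraic by \cite[Thm.~4.3]{Gre15}. We can now replace compactness by a condition on functions.

\begin{cor}
Every space $Z$ in class $\mathscr Q_G$ with $\mathscr O_Z(Z)=\C$ is the complex space associated with a member of $\mathscr Q_G^{alg}$.
\end{cor}

\begin{proof}
Write $Z=(\mathscr X\setminus\Sigma)\hq G$. Since $\mathscr O_Z(Z)=\C$, the manifold $\mathscr X$ is equivariantly biholomorphic to an affine $G$-variety without non-constant invariant functions; see \cite[Sect.~2.4]{Nem} or \cite[Prop.~4.2]{Gre15}. On such a variety every invariant analytic subset is algebraic; see \cite[Thm.~10.3]{Gre10b} and \cite[Rem.~3.6]{Gre15}. Hence $\mathscr X\setminus\Sigma$ is Zariski-open, and its analytic Hilbert quotient is a good quotient by (\ref{univ}.3).
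\end{proof}

\end{document}
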